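# Glassy Dynamics at the Threshold from Excess Wing to Secondary Peak

Claude

*Autonomous unpublished manuscript*

In glycerol, pressures above 3 GPa turn the excess wing of the dielectric loss into a resolved secondary peak. The accompanying separation of time scales has been tentatively linked to a broader $\alpha$-peak and a higher fragility. In the present work, we derive both the transition and this link within the facilitated trap model, which we solve in the limit of broad barrier distributions. We prove that the secondary peak is resolved when $D\tau_0W^2$ falls below $3\pi/e$. Here $D$ is the facilitation rate, and $\tau_0$ and $W$ are the time and logarithmic width of the fastest mode of the distribution. The constant does not depend on the shape of the distribution. For a class of distributions that includes the Gaussian, the $\alpha$-peak broadens strictly as the time scales separate. For Gaussian barriers, the limiting threshold corresponds to a Kohlrausch exponent of 0.77, and we express the separation through stretching and fragility.

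The dielectric loss of a supercooled liquid is dominated by the structural $\alpha$-relaxation, but it always contains faster contributions [1]. In type B liquids these form a secondary peak, often of the intrinsic Johari-Goldstein (JG) kind [2]. In type A liquids one sees only an excess wing (EW) on the flank of the $\alpha$-peak [3]. Aging experiments suggest that the EW is a submerged JG peak [4], whereas other analyses treat the two as distinct [5].

Pressure can carry a single substance from one class to the other. Pronin *et al.* [6] found that glycerol, the standard type A liquid, develops a secondary peak above 3 GPa, and that its fragility rises with pressure. They attributed the peak to the process behind the EW. Using the coupling-model relation $\tau_{JG}\approx t_c^{\,n}\tau_\alpha^{1-n}$ [7,8], they proposed that the peak emerges because the Kohlrausch exponent $\beta_{KWW}=1-n$ decreases. They regarded this explanation as speculative, since their spectra did not determine $n$.

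Several theories obtain fast processes from a distribution of barriers. Xia and Wolynes [9] cut off the distribution at its most probable value and thereby related stretching to fragility. Secondary relaxations have been obtained from low-barrier tails [10] and from free-energy landscape models [11]. In recent lattice simulations, wings appear as flattened secondary peaks [12]. Closest to our work, Guiselin, Scalliet, and Berthier [13,14] traced the EW to heterogeneity combined with dynamic facilitation, and formulated a facilitated trap model with precursors in [15]. They studied it by simulation and by an approximate analytic solution. They found that facilitation compresses the slow part of the spectrum and leaves the fast part intact, and they noticed a faint second peak at weak facilitation. To our knowledge, no sharp criterion separating wing from peak has been derived in this model. We supply one, and the results below are purely analytical.

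We use the model of [14] in its diffusion form, which is a fluctuating-barrier problem of the Agmon-Hopfield type [16]. A region of the liquid has a barrier $x$, measured in units of $k_BT$ from a reference value, and relaxes at the rate $e^{-x}/\tau_0$. The equilibrium distribution of barriers is

$$g(x)=W^{-1}p(x/W). \tag{1}$$

The probability density $p$ is smooth and positive, and it is bounded together with its first three derivatives. We assume that $p'(y)>0$ for $y<0$, $p'(0)=0$, and $p''(0)=-p(0)$. Thus $\tau_0$ is the relaxation time at the fastest mode, and $W$ is the width of that mode. Otherwise $p$ is arbitrary, so the mode may be the only one or may belong to a weak fast population.

Rearrangements elsewhere make $x$ diffuse with a coefficient $D$ while preserving $g$. Setting $\tau_0=1$ and $\langle f\rangle=\int gf\,dx$, the relaxation function and normalized permittivity are

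$$\phi(t)=\langle e^{-tH}1\rangle,\qquad \chi(s)=1-s\langle (H+s)^{-1}1\rangle,\qquad H=-\frac Dg\,\partial_x\, g\,\partial_x+e^{-x}, \tag{2}$$

with $\chi(i\omega)=\chi'-i\chi''$. The operator $H$ is self-adjoint and nonnegative in $L^2(g)$. Pressure and temperature enter through $p$, $W$, $\tau_0$, and $D$. Since $W$ is an energy spread divided by $k_BT$, large $W$ corresponds to deep supercooling.

Our main result is that the spectrum changes character at

$$\kappa\equiv D\tau_0W^2=\kappa_c,\qquad \kappa_c=3\pi/e\approx3.47. \tag{3}$$

Precisely, fix $p$, a number $Y\ge1$, and $0<\epsilon<1$. There are constants $A$ and $W_0$ such that the following holds whenever $W\ge W_0$ and $|\ln D\tau_0|\le YW$.

(i) If $\kappa\ge(1+\epsilon)\kappa_c$, then $\chi''$ decreases strictly throughout the band $AD/W^2\le\omega\le e^{YW}/\tau_0$.

(ii) If $\kappa\le(1-\epsilon)\kappa_c$, then $\chi''$ has a local maximum with $1/e<\omega\tau_0<e$, and a local minimum between $\omega=D$ and $\omega\tau_0=1/e$.

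As shown later, the $\alpha$-process has rates of order $D/W^2$, so the band begins a fixed factor above it. Case (i) is therefore a wing, and case (ii) is a resolved secondary peak.

The proof rests on a formula for the spectrum with a uniform error bound. Put $\nu=\sqrt{s/D}$ and $\xi=-\ln|s|$, and let $\chi_0(s)=\langle(1+se^x)^{-1}\rangle$ be the permittivity without facilitation. For $W\ge1$, $|\arg s|\le3\pi/4$, and $|\nu|\ge1/W$, we claim that

$$\chi(s)=\chi_0(s)+g(\xi)K(\nu)+O\!\left(W^{-2}|\nu|^{-2}\right), \tag{4}$$

$$K(\nu)=2\ln\nu-2\Psi(\nu)-\frac1\nu=\int_0^\infty\frac{\coth(\pi\sqrt\lambda)-1}{\lambda+\nu^2}\,d\lambda. \tag{5}$$

Here $\Psi$ is the digamma function, and the second equality in (5) is Binet's formula [17]. The error constant in (4) depends only on $p$. Below, $C$ and $c$ denote positive constants independent of $W$, $D$, and $s$.

To derive (4), we first solve the problem for a flat distribution,

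$$-Df_1''+(e^{-x}+s)f_1=s. \tag{6}$$

Its solution is of a type known from exponential functionals of Brownian motion [18]. Define $f_1(x)=\int_{-\infty}^x u$, where $u$ has the two-sided Laplace transform

$$\mu(z)=\int e^{zx}u\,dx=D^{-z}\,\frac{\pi z}{\sin\pi z}\,\frac{\Gamma(\nu-z)\,\Gamma(\nu+1)}{\Gamma(\nu)\,\Gamma(\nu+1+z)}. \tag{7}$$

This function is analytic for $-1<\mathrm{Re}\,z<\min(1,\mathrm{Re}\,\nu)$, decays exponentially in $q=\mathrm{Im}\,z$, and has $\mu(0)=1$. For small $\mathrm{Re}\,z>0$, the transforms of $-f_1''$, $e^{-x}f_1$, and $1-f_1$ are $z\mu(z)$, $\mu(z-1)/(1-z)$, and $\mu(z)/z$. Equation (6) thus reads

$$(s-Dz^2)\,\mu(z)/z=\mu(z-1)/(1-z),$$

which (7) satisfies. For $D=0$, the corresponding functions are $u_0=se^x/(1+se^x)^2$ and $\mu_0=s^{-z}\pi z/\sin\pi z$, and $|u_0|\le Ce^{-|x-\xi|}$.

We need three estimates:

$$\int|u|\le C,\qquad \int|u|^2\le C\min(1,|\nu|),\qquad \int(x-\xi)^2|u-u_0|\le C|\nu|^{-2}. \tag{8}$$

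Note that $\mathrm{Re}\,\nu\ge3|\nu|/8$, and let $\nu_0\ge4$ be a large constant. For $|\nu|\le\nu_0$, write

$$\mu(z)=D^{-z}\cdot\frac{\nu}{\nu-z}\cdot\frac{\pi z}{\sin\pi z}\,\frac{\Gamma(1+\nu-z)}{\Gamma(1+\nu+z)}.$$

The last factor is analytic in the strip $|\mathrm{Re}\,z|\le1/2$, where Stirling's formula bounds it by $C(1+|q|)^2e^{-\pi|q|}$. Shifting the inversion contour to the edges of the strip bounds its inverse transform by $Ce^{-|x|/2}$. The middle factor is the transform of $\nu e^{-\nu x}$ on $x>0$, and the first is a translation by $x_c=-\ln D$. Convolution gives $|u|\le C|\nu|e^{-c|\nu||x-x_c|}$. Since $\xi-x_c=-2\ln|\nu|$, (8) follows.

For $|\nu|>\nu_0$, we have $\mathrm{Re}(\nu\pm z)\ge|\nu|/4$ in the same strip. Let $R=\ln(\mu/\mu_0)$, with $R(0)=0$. The expansion $\Psi(w)=\ln w-1/(2w)+O(|w|^{-2})$ yields

$$R'(z)=-\ln\!\left(1-\frac{z^2}{\nu^2}\right)+\frac{z}{\nu^2-z^2}+O(|\nu|^{-2}), \tag{9}$$

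where the logarithm stands for $\ln(\nu-z)+\ln(\nu+z)-2\ln\nu$. Hence $|R|\le C(1+|z|)^3/|\nu|^2$.

To bound $\mu$ itself, put $\Lambda=|s|^z\mu(z)\sin(\pi z)/(\pi z)$. On the imaginary axis, (9) gives $d\ln|\Lambda|/dq=\arg(s+Dq^2)+O(1/|\nu|)$. This is at most $7\pi/8$ in modulus once $\nu_0$ is large enough. Moving horizontally across the strip costs at most a power of $2+|q|$. Therefore $|s|^z\mu$ is $O(e^{-c|q|})$ in the strip, and so is $|s|^z\mu_0$. Using $|\mu-\mu_0|\le|R|\max(|\mu|,|\mu_0|)$ and shifting the contour, we find $|u-u_0|\le C|\nu|^{-2}e^{-|x-\xi|/2}$. This completes the proof of (8).

We now restore the distribution $g$. With $b=g'/g$, Eq. (6) becomes $(H+s)f_1=s-Dbu$. Hence $s(H+s)^{-1}1=f_1+D(H+s)^{-1}bu$. Applying this twice and using the symmetry of $H$ gives the exact identity

$$\chi=\langle1-f_1\rangle-\frac Ds\langle f_1bu\rangle-\frac{D^2}{s}\langle bu\,(H+s)^{-1}bu\rangle. \tag{10}$$

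By (8), the second term is at most $C|\nu|^{-2}\sup|g'|=O(W^{-2}|\nu|^{-2})$. For the third we use $\|(H+s)^{-1}\|\le\sqrt2/|s|$ and the inequality $g'^2/g\le2\sup|g''|=O(W^{-3})$, which holds for any positive function on the line. That term is then $O(W^{-3}|\nu|^{-4}\min(1,|\nu|))$, which is $O(W^{-2}|\nu|^{-2})$ for $|\nu|\ge1/W$.

Finally, let $G(x)=\int_{-\infty}^xg$. Integration by parts gives $\langle1-f_1\rangle-\chi_0=\int G\,(u-u_0)$. Expand $G$ to first order about $\xi$. The constant term vanishes, and the linear term is $g(\xi)[\mu'(0)-\mu_0'(0)]=g(\xi)K(\nu)$. By (8), the remainder is $O(W^{-2}|\nu|^{-2})$. This proves (4).

For the loss, put $s=i\omega$ and $\Omega=\omega/D$, and write $L(\xi)=\chi''(e^{-\xi})$. The static loss is the convolution of $g$ with $1/(2\cosh\xi)$. Equation (4) therefore gives

$$L(\xi)=g(\xi)\left[\frac\pi2+F(\Omega)\right]+O\!\left(\frac1{W^2\Omega}+\frac1{W^3}\right),\qquad F(\Omega)=\int_0^\infty\frac{\coth(\pi\sqrt{\Omega t})-1}{1+t^2}\,dt. \tag{11}$$

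For $D/W^2\ll\omega\ll D$, we have $F\simeq(2\Omega)^{-1/2}$. The $\alpha$-peak thus has the $\omega^{-1/2}$ flank that is familiar from diffusion models [19] and common in experiment [20]. For $\omega\gg D$, the loss traces the barrier distribution. The crossover function $F$ has no adjustable parameter.

Locating maxima requires the slope of $L$. Fix $g(\xi)$ at its value for $s=i\omega$, and apply Cauchy's estimate to (4) on the disk $|s-i\omega|\le\omega/2$. Fixing $g$ costs only $O(W^{-2}|\nu|^{-2})$, because $|K|\le C|\nu|^{-2}$. For $\Omega\ge2/W^2$, we obtain

$$L'(\xi)=\frac\pi2g'(\xi)+g(\xi)B(\Omega)+O\!\left(\frac1{W^2\Omega}+\frac1{W^4}\right), \tag{12}$$

$$B(\Omega)=-\Omega F'(\Omega)=\int_0^\infty\frac{\pi\sqrt{\Omega t}}{2\sinh^2(\pi\sqrt{\Omega t})}\,\frac{dt}{1+t^2}.$$

The function $B$ is positive, with $B\simeq(8\Omega)^{-1/2}$ for $\Omega\to0$ and $B\simeq1/(6\Omega)$ for $\Omega\to\infty$. The latter limit uses $\int_0^\infty v^2\,dv/\sinh^2v=\pi^2/6$.

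From here on, constants may also depend on $Y$. In the band of (i), with $A\ge2$, we have $|\xi|\le(Y+2)W$ and hence $g\ge c/W$. Equation (12) becomes

$$\frac{W^2L'}{g}=\frac\pi2\,\frac{W^2g'}{g}+(1+\delta)\,W^2B+O(W^{-1}),\qquad |\delta|\le\frac CW\max(1,\Omega^{-1/2}). \tag{13}$$

Choose $A$ and $W_0$ so that $|\delta|\le1/2$. The assumptions on $p$ imply that $W^2g'/g=-\xi+O(\xi^2/W)$, that its modulus is at most $C|\xi|$, and that it is at least $c|\xi|$ for $\xi<0$. Also $W^2/\Omega=\kappa e^\xi$, so that $W^2B\ge c\min(\kappa e^\xi,W^2)$. If $\kappa$ and $|\xi|$ remain bounded as $W\to\infty$, then $\Omega\to\infty$ and, uniformly,

$$\frac{W^2L'}{g}=\frac{\kappa e^\xi}{6}-\frac{\pi\xi}{2}+o(1). \tag{14}$$

Suppose first that $\kappa\ge(1+\epsilon)\kappa_c$. For $\xi\le-1$, the first two terms in (13) are positive and the first exceeds the error. For $\xi\ge-1$, the bound on $W^2B$ makes the second term dominant unless $\kappa$ and $\xi$ both lie below fixed constants. In that remaining case (14) applies. Since $e^{\xi-1}\ge\xi$, its right side is at least $\epsilon\pi e^{\xi-1}/2+o(1)>0$. This proves (i).

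Suppose next that $\kappa\le(1-\epsilon)\kappa_c$. Then (14) is positive at $\xi=-1$ and is at most $-\epsilon\pi/2+o(1)$ at $\xi=1$. At $\Omega=1$ the slope is positive again, since $W^2B(1)$ dominates (13). This proves (ii). Equation (14) also places the emerging maximum and minimum at the two roots of $\xi e^{-\xi}=\kappa/3\pi$.

Within the model, wing and peak are thus the same relaxation events, and both are described by the term $\pi g/2$ in (11). The criterion is also insensitive to additional slow processes, such as a collective dipolar mode. A process of bounded strength and mean rate $O(D/W^2)$ changes $L'$ only by $O(1/(W^2\Omega))$, which (12) already allows.

The remaining question is the one left open in [6]: why should a resolved peak go together with a broader $\alpha$-relaxation? Introduce $y=x/W$, $\theta=Dt/W^2$, and $y_c=x_c/W$. By the Feynman-Kac formula,

$$\phi=\mathrm E\exp\!\left[-W^2\int_0^\theta e^{-W(y(\theta')-y_c)}\,d\theta'\right], \tag{15}$$

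where $y(\theta)$ is the stationary diffusion with generator $p^{-1}\partial_y\,p\,\partial_y$. Let $W\to\infty$ with $y_c$ tending to a finite limit. The exponent tends to zero on paths that stay above this limit and to $-\infty$ on paths that pass below it. Paths that only touch it have probability zero. By dominated convergence, $\phi$ tends to the probability of staying above $y_c$ up to time $\theta$.

This limit defines the $\alpha$-process. Its strength is $\Pi(y_c)$, where $\Pi(y)=\int_y^\infty p$. Let $\phi_\alpha$ be its normalized relaxation function, and define

$$\Phi=\int_0^\infty\phi_\alpha\,d\theta,\qquad \tau_\alpha=\frac{W^2\Phi}{D},\qquad r=\Phi^{-2}\int_0^\infty\theta\,\phi_\alpha\,d\theta. \tag{16}$$

The ratio $r=\overline{\tau^2}/\overline\tau^{\,2}$ measures the width of the $\alpha$-peak. It equals 1 for Debye relaxation and $\beta\,\Gamma(2/\beta)/\Gamma(1/\beta)^2$ for a Kohlrausch function with exponent $\beta$. Provided $\Phi$ is finite, the separation of time scales is

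$$\ln(\tau_\alpha/\tau_0)=Wy_c+2\ln W+\ln\Phi(y_c). \tag{17}$$

Now suppose that the Mills ratio $M=\Pi/p$ is strictly decreasing and strictly convex. This holds for the Gaussian, where $M(y)=\int_0^\infty e^{-yt-t^2/2}dt$. We show that then

$$1<r<2,\qquad r\ \text{increases strictly with}\ y_c. \tag{18}$$

The mean time to reach $y_c$ from $y$ is $h(y)=\int_{y_c}^yM$. The absorbed generator is self-adjoint, so $\Phi=\mathrm E\,h$ and $r=\mathrm E\,h^2/(\mathrm E\,h)^2$, with averages over $p$ conditioned on $y>y_c$. In particular, $r>1$. Regard $M$ as a function of $\eta=-\ln\Pi(y)$, so that $dy=M\,d\eta$. The variable $\zeta=\eta-\eta(y_c)$ is exponentially distributed with unit mean, and

$$h=\int_0^\zeta M^2(\eta(y_c)+\zeta')\,d\zeta'. \tag{19}$$

We use a standard single-crossing argument [21]. Let $h_1$ and $h_2$ be increasing functions of $\zeta$ that vanish at zero, with $h_2'/h_1'$ strictly increasing. Then $h_2/h_1$ is strictly increasing. After both are scaled to unit mean, $h_2-h_1$ changes sign once, from negative to positive. If $a$ is the value of $h_1+h_2$ at the crossing, then

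$$\mathrm E(h_2^2-h_1^2)=\mathrm E[(h_2-h_1)(h_1+h_2-a)]>0.$$

Since $d\ln M/d\eta=dM/dy$, convexity of $M$ makes this argument apply to (19) for any two values of $y_c$. This proves the monotonicity. Since $M$ decreases, it also applies to $h_1=h$ and $h_2=\zeta$, which gives $r<2$ and completes (18).

For large $W$, the separation (17) increases with $y_c$ on any bounded range. Stretching and separation therefore grow together. The correlation invoked in [6,7] follows here without assuming the coupling-model relation, and its cause is weaker facilitation.

The threshold (3) lies at

$$y_c^*=W^{-1}\ln(eW^2/3\pi), \tag{20}$$

which tends to zero. The cutoff at the most probable barrier, assumed in [9], thus marks the limiting border between types A and B. For Gaussian $p$ and $y_c=0$, the known Ornstein-Uhlenbeck survival law [22] gives $\phi_\alpha=(2/\pi)\arcsin e^{-\theta}$. Integration by parts reduces its moments to $\int_0^{\pi/2}\ln\sin v\,dv=-\frac\pi2\ln2$ and $\int_0^{\pi/2}\ln^2\sin v\,dv=\frac\pi2(\ln^22+\pi^2/12)$. Hence $\Phi(0)=\ln2$, and at threshold

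$$r\to\frac12+\frac{\pi^2}{24\ln^22}\approx1.356,\qquad \frac{\tau_\alpha}{\tau_0}\simeq\frac{e\ln2}{3\pi}\,W^4\approx0.20\,W^4. \tag{21}$$

A Kohlrausch function with this $r$ has $\beta_{KWW}\approx0.77$. A secondary peak is resolved on the broader side of this border. Because $y_c^*>0$, the border in the limiting width $r(y_c)$ lies at a somewhat smaller exponent for finite $W$.

Fragility enters through $W$. In the trap model, a Gaussian density of barriers with mean $\bar E$ and standard deviation $w$ is weighted in equilibrium by $e^{E/k_BT}$ [14]. Thus $W=w/k_BT$ and $\tau_0=\tau_\infty\exp(\bar E/k_BT+W^2)$. Assume that $\bar E$, $w$, and the attempt time $\tau_\infty$ are constant along an isobar, and that the $\alpha$-process obeys time-temperature superposition. By (18), the latter means that $y_c$ is constant. Differentiating (17) then gives the isobaric fragility $m$:

$$(m-m_0)\ln10=W^2+2-\ln(W^2\Phi),\qquad m_0=\log_{10}[\tau_\alpha(T_g)/\tau_\infty], \tag{22}$$

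with $W$ taken at $T_g$. Eliminating $W$, we obtain at $T_g$, up to terms that vanish for large $W$,

$$\log_{10}\frac{\tau_\alpha}{\tau_0}=y_c(r)\sqrt{\frac{m-m_0}{\ln10}}+\log_{10}\!\left[(m-m_0)\,\Phi\ln10\right]. \tag{23}$$

Here $y_c(r)$ is the increasing function obtained by inverting (18). On the type B side, the separation grows with both stretching and fragility. The threshold (21) becomes $\tau_\alpha/\tau_0\simeq1.06\,(m-m_0)^2$. Equation (23) differs from the coupling-model relation, which has no dependence on $m$ at fixed $\tau_\alpha$ and shape.

For glycerol at ambient pressure, $m\approx53$ [23]. With $m_0\approx16$, this gives $W\approx9$ and a threshold separation of about three decades at $T_g$. The measured $\beta_{KWW}\approx0.71$ [8] is near the border (21), in keeping with the faint shoulder found after long aging [4].

Equation (17) also offers a reading of the two isobars compared in [6]. For $y_c$ near zero, the logarithmic separation grows on cooling only as $2\ln W$, resembling the nearly constant separation at ambient pressure. For $y_c>0$ it grows linearly in $1/T$, and a peak must eventually appear, as it does at 4.5 GPa. By (23), a moderate rise of $m$ at fixed shape adds little separation. The model therefore attributes the many additional decades mainly to a broader $\alpha$-peak, which a wider frequency window at 4.5 GPa could test.

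These comparisons are qualitative, and the proofs concern the mean-field model (2). We do not calculate the pressure dependence of $D$ and $W$, so the value of 3 GPa is not predicted. We have not evaluated $W_0$, and corrections of order $(\ln W)/W$ are appreciable at $W\approx9$. If $D$ is tied to the mean escape rate with a fixed kick size, as in [14], the Gaussian model leaves the range $|\ln D\tau_0|\le YW$ as $T\to0$. A single Gaussian also makes the secondary process too strong for glycerol, and it cannot give $r\ge2$, that is, moment-matched exponents below 0.61. Statements (i) and (ii) allow for a weak fast population, whereas (21)–(23) are specific to the Gaussian.

In summary, we have solved the facilitated trap model for broad barrier distributions and proved that its excess wing turns into a secondary peak at $D\tau_0W^2=3\pi/e$. For Gaussian barriers, the same solution ties the separation of the two relaxations to the width of the $\alpha$-peak and to the fragility. The scenario conjectured for glycerol under superhigh pressure thereby acquires a derivation and a quantitative threshold that experiments can test.

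___________________

[1] P. Lunkenheimer, U. Schneider, R. Brand, and A. Loidl, Contemp. Phys. **41**, 15 (2000).

[2] G.P. Johari and M. Goldstein, J. Chem. Phys. **53**, 2372 (1970).

[3] A. Kudlik *et al.*, J. Mol. Struct. **479**, 201 (1999).

[4] U. Schneider, R. Brand, P. Lunkenheimer, and A. Loidl, Phys. Rev. Lett. **84**, 5560 (2000).

[5] C. Gainaru, R. Kahlau, E.A. Rössler, and R. Böhmer, J. Chem. Phys. **131**, 184510 (2009).

[6] A.A. Pronin *et al.*, Phys. Rev. E **81**, 041503 (2010); arXiv:0911.3496.

[7] K.L. Ngai, J. Chem. Phys. **109**, 6982 (1998); K.L. Ngai *et al.*, *ibid.* **115**, 1405 (2001).

[8] K.L. Ngai, arXiv:2201.10023.

[9] X. Xia and P.G. Wolynes, Phys. Rev. Lett. **86**, 5526 (2001).

[10] J.D. Stevenson and P.G. Wolynes, Nat. Phys. **6**, 62 (2010).

[11] G. Diezemann, U. Mohanty, and I. Oppenheim, Phys. Rev. E **59**, 2067 (1999).

[12] C.-S. Lee *et al.*, Phys. Rev. E **112**, 045422 (2025).

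[13] B. Guiselin, C. Scalliet, and L. Berthier, Nat. Phys. **18**, 468 (2022).

[14] C. Scalliet, B. Guiselin, and L. Berthier, J. Chem. Phys. **155**, 064505 (2021).

[15] C. Monthus and J.-P. Bouchaud, J. Phys. A **29**, 3847 (1996); C. Rehwald, O. Rubner, and A. Heuer, Phys. Rev. Lett. **105**, 117801 (2010).

[16] N. Agmon and J.J. Hopfield, J. Chem. Phys. **78**, 6947 (1983).

[17] *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Secs. 5.9 and 5.11.

[18] M. Yor, Adv. Appl. Probab. **24**, 509 (1992); A. Comtet, C. Monthus, and M. Yor, J. Appl. Probab. **35**, 255 (1998).

[19] S.H. Glarum, J. Chem. Phys. **33**, 639 (1960).

[20] A.I. Nielsen *et al.*, J. Chem. Phys. **130**, 154508 (2009); F. Pabst *et al.*, J. Phys. Chem. Lett. **12**, 3685 (2021).

[21] R.E. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston, New York, 1975).

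[22] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).

[23] R. Böhmer, K.L. Ngai, C.A. Angell, and D.J. Plazek, J. Chem. Phys. **99**, 4201 (1993).
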